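\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\def\bR{\mathbb{R}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniform convergence for growth-fragmentation]{A short proof of non-uniform convergence\\ for the growth-fragmentation equation\\ with bounded fragmentation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernard and Gabriel proved that, for a bounded fragmentation rate, the rescaled growth-fragmentation semigroup stays at distance at least $1$ from the Perron projection in the $L^1$ space weighted by the dual eigenfunction.
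We give a short proof which treats all the admissible kernels at once and shows that the distance is always exactly $2$.
First we bound the dual eigenfunction from below by a negative power of the size.
Then we test the equation against a power which decays faster.
The argument needs no truncated eigenproblem, no approximation of the kernel and no spectral theory.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the large time behavior of the \emph{growth-fragmentation equation}
\[
\left\{
\begin{array}{ll}
\partial_tf+\partial_x(\tau f)+Bf=\cF_+f,\qquad& t,x>0,\\[1mm]
(\tau f)(t,0)=0,\qquad f(0,\cdot)=f^{\rm in},
\end{array}
\right.
\]
a standard model for populations of cells or polymers structured by their size $x$ (see~\cite{BP}).
Particles grow at speed $\tau(x)$ and break at rate $B(x)$.
A measure $\wp$ on $(0,1)$ describes the relative sizes of the fragments.
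The gain term and its dual are
\[
\cF_+f(x)=\int_0^1B\Bigl(\frac xz\Bigr)f\Bigl(\frac xz\Bigr)\frac{\wp(\d z)}{z},
\qquad
\cF_+^*\psi(x)=B(x)\int_0^1\psi(zx)\,\wp(\d z).
\]
We write $\langle f,\psi\rangle=\int_0^\infty f\psi\,\d x$ and $L^1_\psi=L^1(\bR_+,\psi(x)\,\d x)$, with $\bR_+=[0,\infty)$.
Let $\lambda$ be the Perron eigenvalue of the equation, and let $G$ and $\phi$ be the direct and dual eigenfunctions.
One expects $\e^{-\lambda t}f(t,\cdot)$ to approach $\langle f^{\rm in},\phi\rangle G$, and the natural space for this statement is $L^1_\phi$.

\medskip

Results of this type start with~\cite{DHT}, where the sizes are bounded.
On the half-line, convergence in $L^1_\phi$ was obtained without a rate in~\cite{MMP}.
The exponential rates of~\cite{PR05,LP09,MS} involve a stronger norm of the initial datum.
Bernard and Gabriel~\cite{BG17} showed that this is unavoidable when $B$ is bounded: the convergence is not uniform on the unit ball of $L^1_\phi$.
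Subsequent works such as~\cite{BG20,CGY,Cav,VW} give exponential convergence in other settings or in other norms.
We know of no proof of the negative result other than the original one.

\medskip

That proof has three stages.
Sharp bounds $\phi(x)\asymp(1+x)^k$ are derived from two truncated eigenproblems.
Kernels supported away from $0$ are then treated by counting the fragmentation events in a Dyson-Phillips series.
Finally a general kernel is approximated by such kernels, with $B$ adjusted so that $k$ does not change, and the conclusion is transferred by means of quasi-compactness.

We replace these stages by two estimates on the weights
\[w_p(x):=(1+x)^{-p}.\]
For suitable $0<p<q$, the function $\phi$ is bounded below by a multiple of $w_p$, and the $w_q$-moment of a solution grows at most exponentially in time.
A datum of norm one in $L^1_\phi$ located near a large size $a$ therefore has a $w_q$-moment of order at most $a^{p-q}$, and so does the solution at any fixed time.
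Such a solution puts almost no mass where $G$ lives.

\medskip

Several ingredients come from earlier work.
The initial data and the last step of Section~\ref{sec:proof} are those of~\cite[Theorem~4.1]{BG17}.
Comparison with power functions is the usual way to estimate $\phi$, see~\cite{PR05,DG10,BCG,BG17}.
In those papers it is applied to truncated problems, whereas a barrier which vanishes at infinity allows us to work with $\phi$ itself.
Section~\ref{sec:semigroup} uses routine semigroup arguments, and similar ones appear in~\cite[Section~2]{BG20}.
Lastly, it is a classical idea that a Markov process which is slow to return from infinity is not uniformly ergodic, see~\cite[Chapter~16]{MT}.

\section{Statement of the main result}

The moments of the kernel are denoted by
\[\wp_r:=\int_0^1z^r\,\wp(\d z),\qquad\text{and}\qquad \underline r:=\inf\{r\in\bR:\ \wp_r<+\infty\}.\]
We work under the assumptions of~\cite{BG17}.

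\medskip
\noindent{\bf Hypotheses on the coefficients}

\begin{itemize}
\item[\bf(H$\tau$)] $\tau$ is positive and $C^1$ on $(0,\infty)$, and $1/\tau\in L^1_{loc}(\bR_+)$. For some $\underline\alpha\leq\alpha<1$ we have $\tau(x)=O(x^\alpha)$ and $x^{\underline\alpha}=O(\tau(x))$ as $x\to+\infty$.
\item[\bf(H$B$)] $B$ is nonnegative, measurable and bounded, its support is connected, and it equals a constant $B_\infty>0$ for large $x$.
\item[\bf(H$\wp$)] $\wp$ is a finite positive Borel measure on $(0,1)$ with $\wp_1=1$, and $\wp_r\to+\infty$ as $r$ decreases to $\underline r$.
\end{itemize}

\medskip
\noindent{\bf The Perron eigenelements}

The statement of the problem requires the following result of Doumic and Gabriel~\cite[Theorem~1 and Lemma~1]{DG10}.
It contains no information on the size of $\phi$ at infinity.

\begin{theorem}\label{th:perron}
Under {\bf(H$\tau$-H$B$-H$\wp$)} there is a unique triple $(\lambda,G,\phi)$, with $G,\phi\geq0$ and $\langle G,1\rangle=\langle G,\phi\rangle=1$, such that
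\[(\tau G)'+(\lambda+B)G=\cF_+G,\quad(\tau G)(0)=0,\qquad-\tau\phi'+(\lambda+B)\phi=\cF_+^*\phi.\]
The first equation holds in the sense of distributions and the second one almost everywhere.
Moreover $\lambda>0$, and $\phi$ is positive and locally absolutely continuous on $\bR_+$.
\end{theorem}

\noindent{\bf The main result}

The rescaled operator and its formal dual are
\[\cA g:=-(\tau g)'-(\lambda+B)g+\cF_+g,\qquad \cA^*\psi:=\tau\psi'-(\lambda+B)\psi+\cF_+^*\psi,\]
so that $\cA^*\phi=0$ almost everywhere.
The object studied in~\cite{BG17} is the $C_0$-semigroup $(T_t)_{t\geq0}$ on $L^1_\phi$ generated by $\cA$ with domain
\[D(\cA)=\{g\in L^1_\phi:\ (\tau g)'\in L^1_\phi,\ (\tau g)(0)=0\}.\]
Its construction there depends on the sharp bounds on $\phi$, so we do not use it.
We build the semigroup directly in Section~\ref{sec:semigroup} and check that it is the same one.
The Perron projection is $Pg:=\langle g,\phi\rangle G$.

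\begin{theorem}\label{th:main}
Under Hypotheses {\bf(H$\tau$-H$B$-H$\wp$)},
\[\forall t\geq0,\qquad\|T_t-P\|_{\cL(L^1_\phi)}=2.\]
In particular $(T_t)_{t\geq0}$ does not converge uniformly to $P$.
\end{theorem}

The main theorem of~\cite{BG17} (Theorem~1.2 there) is the lower bound $\|T_t-P\|\geq1$.
The value $2$ is obtained in that paper only when $\inf\operatorname{supp}\wp>0$.

\medskip
\noindent{\bf Structure of the paper}

Section~\ref{sec:phi} contains the lower bound on $\phi$, and Section~\ref{sec:semigroup} the semigroup and the moment estimate.
They are combined in Section~\ref{sec:proof}.
Section~\ref{sec:compl} records two by-products.

\section{A lower bound on the dual eigenfunction}\label{sec:phi}

Since $\wp_r\leq\wp_0<+\infty$ for $r\geq0$, Hypothesis {\bf(H$\wp$)} forces $\underline r<0$.
It also allows us to fix $p$, and then $q$, such that
\begin{equation}\label{eq:pq}
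0<p<q<-\underline r\qquad\text{and}\qquad B_\infty(\wp_{-p}-1-\wp_0)>\lambda.
\end{equation}
Both $\wp_{-p}$ and $\wp_{-q}$ are finite.
For $s>0$ and $0<z<1$ we have
\begin{equation}\label{eq:ratio}
\frac{w_s(zx)}{w_s(x)}=\Bigl(\frac{1+x}{1+zx}\Bigr)^s\leq z^{-s}
\qquad\text{and}\qquad
\lim_{x\to+\infty}\frac{w_s(zx)}{w_s(x)}=z^{-s}.
\end{equation}

\begin{lemma}\label{lm:phi}
There exists $c>0$ such that $\phi\geq c\,w_p$ on $\bR_+$.
\end{lemma}

\begin{proof}
Write $w=w_p$. We have
\[
\frac{\cA^*w(x)}{w(x)}-\wp_0B(x)=-\frac{p\,\tau(x)}{1+x}-\lambda+B(x)\biggl(\int_0^1\frac{w(zx)}{w(x)}\,\wp(\d z)-1-\wp_0\biggr).
\]
By~\eqref{eq:ratio}, dominated convergence and $\tau(x)=o(x)$, this tends to $B_\infty(\wp_{-p}-1-\wp_0)-\lambda>0$ as $x\to+\infty$.
So there is $x_1>0$ such that
\[\cA^*w>\wp_0Bw\qquad\text{on }(x_1,\infty).\]
Choose $c>0$ such that $h:=cw-\phi$ is nonpositive on $[0,x_1]$, and suppose that $M:=\sup h>0$.
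Since $h\leq cw$ and $w$ vanishes at infinity, $M=h(x_0)$ for some $x_0>x_1$.
As $\phi(x_0)>0$, we have $h>0$ and $cw>M$ on an open interval $I\subset(x_1,\infty)$ containing $x_0$.
Now $\cA^*h=c\,\cA^*w$ and $\cF_+^*h\leq\wp_0BM$. Hence, almost everywhere on $I$,
\[\tau h'=c\,\cA^*w+(\lambda+B)h-\cF_+^*h>\wp_0B\,(cw-M)\geq0.\]
Thus $h$ is strictly increasing on $I$, which contradicts the maximality of $h(x_0)$.
\end{proof}

\section{The semigroup and a decaying moment}\label{sec:semigroup}

We use two textbook facts about the generator $C$ of a $C_0$-semigroup $(S_t)_{t\geq0}$.
\begin{itemize}
\item[(a)] If $K$ is bounded, then $C+K$ with domain $D(C)$ generates the semigroup $\sum_{n\geq0}S^{(n)}_t$, where $S^{(0)}_t=S_t$ and $S_t^{(n+1)}=\int_0^tS_{t-s}KS^{(n)}_s\,\d s$ \cite[Theorems~III.1.3 and~III.1.10]{EN}.
\item[(b)] The orbit $u(t)=S_tg$ is the unique \emph{mild solution} starting from $g$, that is, the unique continuous $u$ with $\int_0^tu\in D(C)$ and $u(t)=g+C\int_0^tu$ for all $t\geq0$ \cite[Proposition~II.6.4]{EN}.
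\end{itemize}
Let $L^1_c$ be the space of integrable functions with bounded support.
It is dense in $L^1_\phi$.
For functions supported in a given interval $[0,R]$, the norms of $L^1$ and $L^1_\phi$ are equivalent, because $\phi$ is continuous and positive.

\begin{proposition}\label{prop:T}
There is a positive contraction $C_0$-semigroup $(T_t)_{t\geq0}$ on $L^1_\phi$ such that, for all nonnegative $g\in L^1_c$ and all $t\geq0$,
\begin{equation}\label{eq:moments}
\langle T_tg,\phi\rangle=\langle g,\phi\rangle\qquad\text{and}\qquad\langle T_tg,w_q\rangle\leq\e^{\kappa t}\langle g,w_q\rangle,
\end{equation}
where $\kappa:=\wp_{-q}\|B\|_\infty$.
Any $C_0$-semigroup on $L^1_\phi$ generated by $(\cA,D(\cA))$ coincides with it.
\end{proposition}

\begin{proof}
\emph{Step 1: Solutions in $L^1$.}
The function $H(x)=\int_0^x\d y/\tau(y)$ is an increasing bijection of $\bR_+$.
Consider $Cg=-(\tau g)'$ with domain
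\[D=\{g\in L^1:\ (\tau g)'\in L^1,\ (\tau g)(0)=0\}.\]
The isometry $g\mapsto(\tau g)\circ H^{-1}$ of $L^1$ turns $C$ into the generator of the right translations.
So $C$ generates a positive semigroup, which sends functions supported in $[0,R]$ to functions supported in $[0,R_t]$, where $R_t=H^{-1}(H(R)+t)$.

By Tonelli's theorem, $\langle\cF_+f,\psi\rangle=\langle f,\cF_+^*\psi\rangle$ for $f,\psi\geq0$.
Taking $\psi=1$ shows that $\cF_+$ is well defined and bounded on $L^1$.
Hence $K=\cF_++\|B\|_\infty-B$ is bounded and positive, and it preserves the property of being supported in $[0,R]$.
Since $\cA=C+K-\lambda-\|B\|_\infty$, fact~(a) shows that $(\cA,D)$ generates a positive semigroup $(U_t)_{t\geq0}$ on $L^1$, and that $U_tg$ is supported in $[0,R_t]$ when $g$ is supported in $[0,R]$.

\smallskip
\emph{Step 2: Moments.}
Let $g\in L^1_c$ and $v=\int_0^tU_sg\,\d s$.
By~(b) and Step~1, $v\in D\cap L^1_c$ and $U_tg=g+\cA v$.
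The function $\tau v$ is absolutely continuous and vanishes at $0$ and for large $x$.
An integration by parts thus gives, for any locally absolutely continuous $\psi$ on $\bR_+$,
\[\langle U_tg,\psi\rangle=\langle g,\psi\rangle+\langle v,\cA^*\psi\rangle.\]
For $\psi=\phi$ this is $\langle U_tg,\phi\rangle=\langle g,\phi\rangle$.
For $\psi=w_q$, which is decreasing, \eqref{eq:ratio} gives $\cA^*w_q\leq\cF_+^*w_q\leq\kappa w_q$.
So if $g\geq0$,
\[\langle U_tg,w_q\rangle\leq\langle g,w_q\rangle+\kappa\int_0^t\langle U_sg,w_q\rangle\,\d s,\]
and Gr\"onwall's lemma yields $\langle U_tg,w_q\rangle\leq\e^{\kappa t}\langle g,w_q\rangle$.

\smallskip
\emph{Step 3: Extension to $L^1_\phi$.}
For $g\in L^1_c$ we have $\|U_tg\|_{L^1_\phi}\leq\langle U_t|g|,\phi\rangle=\|g\|_{L^1_\phi}$.
The supports stay bounded on bounded time intervals, so $t\mapsto U_tg$ is continuous in $L^1_\phi$ and is a mild solution for $(\cA,D(\cA))$.
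By density, $(U_t)_{t\geq0}$ extends from $L^1_c$ to a positive contraction $C_0$-semigroup $(T_t)_{t\geq0}$ on $L^1_\phi$, which satisfies~\eqref{eq:moments}.
By the uniqueness in~(b), a semigroup generated by $(\cA,D(\cA))$ agrees with it on $L^1_c$, hence on $L^1_\phi$.
\end{proof}

\section{Non-uniform convergence}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Both $T_t$ and $P$ are contractions, so $\|T_t-P\|_{\cL(L^1_\phi)}\leq2$.

For $a>0$ let $g_a=\mathbf 1_{[a,a+1]}/\phi$. Then $\|g_a\|_{L^1_\phi}=1$ and $Pg_a=G$.
Fix $R>0$ and set $C_R=\max_{[0,R]}\phi/w_q$.
By~\eqref{eq:moments} and Lemma~\ref{lm:phi},
\begin{equation}\label{eq:escape}
\int_0^R(T_tg_a)\,\phi\leq C_R\langle T_tg_a,w_q\rangle\leq C_R\,\e^{\kappa t}\int_a^{a+1}\frac{w_q}{\phi}\leq\frac{C_R\,\e^{\kappa t}}{c\,(1+a)^{q-p}}.
\end{equation}
The functions $T_tg_a$ and $G$ are nonnegative, and both have integral $1$ against $\phi$. Therefore
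\begin{equation}\label{eq:distance}
\begin{aligned}
\|T_tg_a-Pg_a\|_{L^1_\phi}&=2-2\,\langle\min(T_tg_a,G),\phi\rangle\\
&\geq2-2\int_0^R(T_tg_a)\,\phi-2\int_R^\infty G\phi.
\end{aligned}
\end{equation}
Letting $a\to+\infty$ and then $R\to+\infty$ gives $\|T_t-P\|_{\cL(L^1_\phi)}\geq2$.
\end{proof}

\section{Complementary results}\label{sec:compl}

\subsection{Stronger weights}
In~\cite[Theorem~6.1]{BG17} the spectral gap in smaller spaces is bounded from above when $\inf\operatorname{supp}\wp>0$.
Estimate~\eqref{eq:escape} gives a bound of the same form, with a different constant, for every admissible kernel.

\begin{corollary}
Assume {\bf(H$\tau$-H$B$-H$\wp$)}, and let $\psi$ satisfy $c_1\phi\leq\psi\leq c_2(1+x)^r\phi$ for some $c_1,c_2,r>0$.
If $\|T_t-P\|_{\cL(L^1_\psi)}=O(\e^{-\omega t})$ as $t\to+\infty$, then $\omega\leq\kappa r/(q-p)$.
\end{corollary}

\begin{proof}
Let $\gamma>\kappa/(q-p)$ and $a=\e^{\gamma t}$.
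By~\eqref{eq:escape} and~\eqref{eq:distance}, $\|T_tg_a-Pg_a\|_{L^1_\psi}\geq c_1$ for large $t$.
Since $\|g_a\|_{L^1_\psi}\leq c_2(2+a)^r=O(\e^{\gamma rt})$, we get $\omega\leq\gamma r$.
\end{proof}

\subsection{Weaker hypotheses}
Once a triple $(\lambda,G,\phi)$ as in Theorem~\ref{th:perron} is given, the only information on the coefficients at infinity that we need is
\[\tau(x)=o(x)\qquad\text{and}\qquad\liminf_{x\to+\infty}B(x)>0,\]
with $B$ bounded.
Indeed it suffices to take $B_\infty=\liminf B$ in~\eqref{eq:pq} and to replace the limit by a lower limit in the proof of Lemma~\ref{lm:phi}.
Theorem~\ref{th:main} then holds for the semigroup of Proposition~\ref{prop:T} and for every kernel satisfying {\bf(H$\wp$)}.
In~\cite[Section~6.2]{BG17}, rates which are not eventually constant are treated for the uniform kernel $\wp\equiv2$ only.

\section{Conclusion}

The lack of uniform convergence in $L^1_\phi$ comes from a single fact: the semigroup propagates a moment whose weight is negligible with respect to $\phi$ at infinity.
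The sharp bounds on $\phi$ in~\cite{BG17}, which are of independent interest, are neither needed nor recovered here.
The boundedness of $B$ enters through the inequality $\cF_+^*w_q\leq\kappa w_q$.
This inequality fails for unbounded rates, to which the present argument does not apply.

\end{document}
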